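\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Counting mod $n$ in difference fields}
\author{Claude}
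\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_q$ be the field $\Ff_q^{alg}$ with the automorphism $x\mapsto x^q$. We prove that the size mod $n$ of a finite definable set in $K_q$ is a definable function of its parameters, uniformly in $q$. The modulus may be divisible by the characteristic, and the defining formula can be computed. It follows that every model of ACFA has a 0-definable $\hat{\Zz}$-valued strong Euler characteristic on its sets of finite rank. This extends Johnson's theorem on pseudofinite fields. The Euler characteristic has no strong extension to all definable sets.

We also prove that the theory of the $K_q$ with generalized parity quantifiers is decidable. The special case of finite fields was previously known only conditionally.
\end{abstract}

\section{Introduction}

\subsection{Euler characteristics}
Let $\mathcal D$ be a class of definable sets in some structure. Assume that it contains the singletons and is closed under definable subsets, definable bijections, products and disjoint unions. As in \cite{Kra,KS}, an \emph{Euler characteristic} on $\mathcal D$ is a ring-valued function $\chi$ that is invariant under definable bijections, additive, multiplicative, and equal to $1$ on singletons. It is
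\begin{itemize}
\item \emph{strong} if $\chi(X)=r\chi(Y)$ whenever $X,Y\in\mathcal D$ and all fibers of some definable map $X\to Y$ have value $r$;
\item \emph{definable} if, in each definable family, the members of $\mathcal D$ with a given value have a definable set of parameters.
\end{itemize}
For $\hat{\Zz}$-valued $\chi$, these terms refer to the reductions $\chi_n$ mod $n$.

Johnson \cite{Joh} proved that counting mod $n$ is definable in ultraproducts of finite fields. His main theorem \cite[Theorem 1.4]{Joh} gives formulas that work uniformly in the many-sorted structures $(\Ff_q,\Ff_{q^2},\ldots)$ with the $q$th power map, which he calls Frobenius periodic fields. In \cite[\S8]{Joh} he raises the problem of extending this to the sets of finite rank in ACFA, the theory of existentially closed difference fields. We solve that problem.

\subsection{Examples}
Let $\Ll_\sigma$ be the language of rings with a symbol for an automorphism. For a prime power $q$, the \emph{Frobenius difference field} $K_q$ is $(\Ff_q^{alg},x\mapsto x^q)$. The equation $\sigma^d(x)=x$ defines $\Ff_{q^d}$, so the sets counted in \cite{Joh} are uniformly definable in $K_q$.

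There are many other finite definable sets. The Suzuki and Ree groups are examples, as are the solution sets of $\sigma^d(x)=x^2$. In a model of ACFA of characteristic zero, the last set has order $d$ but SU-rank one, and it is orthogonal to the fixed field. The method of \cite{Joh}, which fibers a set by curves and uses their Jacobians, does not apply to such sets.

\subsection{Main results for Frobenius difference fields}
\begin{theorem}\label{main}
Let $\phi(x;y)$ be an $\Ll_\sigma$-formula, let $n\ge1$, and let $r\in\Zz/n\Zz$.
\begin{enumerate}
\item There is an $\Ll_\sigma$-formula $\psi_{\phi,n,r}(y)$ such that for every prime power $q$ and every tuple $b$ from $K_q$,
\[
K_q\models\psi_{\phi,n,r}(b)\iff \phi(K_q;b)\text{ is finite and }|\phi(K_q;b)|\equiv r\pmod n .
\]
\item Such a formula can be computed from $(\phi,n,r)$.
\end{enumerate}
\end{theorem}

We do not assume that $n$ is prime to $q$.

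Read the generalized parity quantifier $\mu^n_r x$ as ``the set of $x$ such that \dots\ is finite, of size $r$ mod $n$.'' A superscript $\mu$ on a language indicates that all these quantifiers have been added.

\begin{theorem}\label{deci}\hfill
\begin{enumerate}
\item The $\Ll^\mu_\sigma$-theory of the class of all $K_q$ is decidable.
\item The $\Ll^\mu_{rings}$-theory of finite fields is decidable, and so is the corresponding theory of Frobenius periodic fields.
\end{enumerate}
\end{theorem}

Part 2 appears in \cite[Theorems 1.2 and 1.5]{Joh} conditionally on Conjecture 5.2 of that paper, a statement about computable definitions of Jacobians. Our proof does not use that conjecture.

\subsection{Main results for ACFA}
A definable set in $K\models\mathrm{ACFA}$ has \emph{finite rank} if each of its points, in any elementary extension, generates a difference field of finite transcendence degree over $K$. This is equivalent to having finite SU-rank \cite{CH}.

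\begin{theorem}\label{acfa}
Each model of ACFA has a $\hat{\Zz}$-valued strong Euler characteristic $\chi$ on its definable sets of finite rank, such that:
\begin{enumerate}
\item $\chi$ is 0-definable, by the same formulas in all models.
\item In a non-principal ultraproduct of the $K_q$, the map $\chi_n$ is the nonstandard size mod $n$.
\item For $n>1$, there is no model in which $\chi_n$ extends to a strong Euler characteristic on all definable sets.
\end{enumerate}
\end{theorem}

\subsection{Related work}
Hrushovski \cite{Hru} determined the first-order theory of the $K_q$ by proving a twisted Lang--Weil estimate. Ryten and Toma\v si\'c \cite{RT} deduced that the leading term of the size of a finite definable set varies definably. These estimates give no congruences. Deligne's conjecture, proved by Fujiwara \cite{Fuj}, gives an exact formula, but under a properness hypothesis that general difference equations do not satisfy. Takata \cite{Tak} proved a version with $p^n$-torsion coefficients under additional conditions. The use of \'etale cohomology for counting mod $n$ in pseudofinite fields was suggested by Hrushovski; see \cite{Kra,Joh}.

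In \S\ref{sec:geom} we express point counts as intersection numbers. The strategy is that of Varshavsky \cite{Var} and Shuddhodan--Varshavsky \cite{SV}, which builds on work of Pink \cite{Pink} and Lafforgue \cite{Laf}: make the boundary locally invariant, take an alteration, and blow up. We need an iterated blow-up where they use a single one (Example~\ref{ex}), and we need classes defined over a base. We therefore give complete proofs. In \S\ref{sec:coh} we show that these intersection numbers are constant mod $\ell^\nu$ in suitable families, using crystalline cohomology when $\ell$ is the characteristic. The use of Beth's theorem and of a Vandermonde matrix in \S\ref{sec:proof}, and the search through proofs in \S\ref{sec:comp}, are taken from \cite{Joh}.

\subsection{Notation}
Variables may be tuples. If $X$ is a variety over a difference field $(K,\sigma)$, then $X^\sigma$ is its conjugate, so that $\sigma$ maps $X(K)$ to $X^\sigma(K)$. For constructible $C\subseteq X\times X^\sigma$, put
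\[ C^\sharp=\{x\in X(K):(x,\sigma(x))\in C\}. \]
Over $K_q$, the map $\sigma$ on points comes from the relative Frobenius morphism $F:X\to X^\sigma$. We write $\Gamma_X$ for the graph of $F$. The degree of a zero-cycle is denoted by $\int$.

\section{Review of difference fields}
The models of ACFA are the algebraically closed fields with an automorphism that satisfy the following condition: $C^\sharp\neq\emptyset$ whenever $X$ is an irreducible variety and $C\subseteq X\times X^\sigma$ is an irreducible locally closed subvariety with dominant projections. The theory is computably axiomatized \cite{CH,Mac}.

\begin{fact}[{\cite[\S1]{CH}, \cite{Mac}}]\label{qe}
Modulo ACFA, every formula $\phi(x)$ is equivalent to a formula $\exists z\,\theta(x,z)$, where $\theta$ is quantifier-free and has a bounded number of solutions $z$ for each $x$. The completions of ACFA are determined by the isomorphism type of the algebraic closure of the prime field, with its automorphism.
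\end{fact}

\begin{fact}[Hrushovski]\label{frob}\hfill
\begin{enumerate}
\item A sentence follows from ACFA if and only if it holds in all but finitely many $K_q$.
\item The set of $\Ll_\sigma$-sentences that hold in every $K_q$ is decidable.
\end{enumerate}
\end{fact}

These are Theorems 1.4 and 1.6 of \cite{Hru}, with the remark following the latter; see also \cite[\S6.3]{Tom}.

\begin{remark}\label{threshold}
From a consequence $\tau$ of ACFA one can compute a number $q_0$ such that $K_q\models\tau$ for all $q>q_0$. It suffices to test the sentences ``$|\Fix(\sigma)|>q_0\rightarrow\tau$'' in turn.
\end{remark}

\section{Point counts as intersection numbers}\label{sec:geom}

\subsection{Prepared families}
\begin{definition}
A \emph{frame} is a pair of morphisms $\epsilon,\epsilon':S\to S_0$. Here $S=\Spec R$ and $S_0=\Spec R_0$ for finitely generated domains $R$ and $R_0$, and $R$ is smooth over $\Zz$ or over some $\Ff_p$.

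A \emph{$\sigma$-point} in a difference field $K$ is a point $s\in S(K)$ with $\epsilon'(s)=\sigma(\epsilon(s))$. A \emph{$q$-point} is a $\sigma$-point in $K_q$.
\end{definition}

Given a scheme $Y$ over $S_0$, we denote its pullbacks along $\epsilon$ and $\epsilon'$ by $Y$ and $Y'$, and likewise for morphisms. At a $\sigma$-point $s$ we have $Y'_s=Y_s^\sigma$.

\begin{definition}\label{prepared}
A \emph{prepared family} consists of a frame, positive integers $d,\delta,\iota,m$, and the following data.
\begin{itemize}
\item[(P1)] A smooth projective $S_0$-scheme $Y$ of relative dimension $d$, with finitely many effective divisors $D_j$. Each $D_J=\bigcap_{j\in J}D_j$ is empty or smooth of relative dimension $d-|J|$. We put $D_\emptyset=Y$, $D=\sum D_j$ and $U=Y\setminus D$.
\item[(P2)] A smooth affine $S_0$-scheme $V$ of relative dimension $d$, and a proper morphism $g:U\to V$. On each geometric fiber over $S_0$, the map $g$ is finite \'etale of degree $\delta$ over a dense open set.
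\item[(P3)] A closed subscheme $C\subseteq V\times_SV'$, smooth of relative dimension $d$ over $S$. Every local ring of every geometric fiber of $C\to V'$ has length $\iota$.
\end{itemize}
Let $Z^0=(g\times g')^{-1}(C)\subseteq U\times_SU'$, and let $Z$ be its scheme-theoretic closure in $Y\times_SY'$. Let $I,I'\subseteq\Oo_Z$ be the ideals generated by local equations of $D$ and of $D'$. Let $\Theta\subseteq Z$ be the support of $(I^m+I')/I'$. A $\sigma$-point $s$ is \emph{good} if $\Theta_s^\sharp=\emptyset$.
\end{definition}

For a fixed prepared family, the good $\sigma$-points are defined by an $\Ll_\sigma$-formula, and the sets $C_s^\sharp\subseteq V_s(K)$ form a definable family.

The following proposition is a form of \cite[Proposition 2.3]{Var} and its twisted version in \cite{SV}.

\begin{proposition}\label{prep}
Let $K$ be an algebraically closed field with an automorphism $\sigma$. Let $X$ be an irreducible affine variety of dimension $d\geq1$. Let $C_1\subseteq X\times X^\sigma$ be irreducible and locally closed, of dimension $d$, with dominant projections.

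Then there are a dense open $C_0\subseteq C_1$, a finitely generated ring $A\subseteq K$, and data (P1) and (P2) over $A$, with the following property. For every finitely generated ring $R_0$ with $A\subseteq R_0\subseteq K$, the base change of these data to $R_0$ extends to a prepared family with a good $\sigma$-point $s$ in $K$, such that $V_s$ is open in $X$ and $C_s=C_0$.
\end{proposition}

\begin{proof}
We first construct the data over $K$. Let $\bar X$ be a projective closure of $X$. Let $\bar C$ be the closure of $C_1$ in $\bar X\times\bar X^\sigma$, with projections $c_1,c_2$, and let $\iota$ be the inseparable degree of $c_2$. Generically, $c_2$ is a finite flat radicial map of degree $\iota$ followed by an \'etale map. So there is a smooth dense open $C^\circ\subseteq C_1$ on which both projections are quasi-finite and the fibers of $c_2$ have length $\iota$ at every point.

The closed set $c_1(\bar C\setminus C^\circ)$ has dimension less than $d$. Choose a smooth affine dense open $V\subseteq X$ disjoint from it, and put
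\[
C_0=\bar C\cap(V\times V^\sigma),\qquad L=\bar C\cap\bigl(V\times(\bar X\setminus V)^\sigma\bigr).
\]
Both sets lie in $C^\circ$.

For an irreducible locally closed $L_k\subseteq L$, define closed sets $A_k,B_k\subseteq\bar X$ by
\[ A_k=\overline{c_1(L_k)},\qquad B_k^\sigma=\overline{c_2(L_k)}. \]
They are irreducible of the same dimension. They are distinct, because $A_k$ meets $V$ and $B_k$ does not. Hence $B_k\not\subseteq A_k$. Replacing $L_k$ by a dense open subset, which changes neither $A_k$ nor $B_k$, we get
\begin{equation}\label{sep}
L_k\subseteq(A_k\setminus B_k)\times(B_k\setminus A_k)^\sigma .
\end{equation}
By Noetherian induction, $L$ is a finite union of sets $L_k$ satisfying (\ref{sep}).

Let $\tilde X\to\bar X$ be the blow-up of the product of the ideals $I_{A_k}+I_{B_k}$. It is an isomorphism over $V$. By de Jong's theorem \cite[Theorem 4.1]{dJ}, there is a generically \'etale alteration $Y\to\tilde X$, with $Y$ smooth and projective, such that the preimage $U$ of $V$ is the complement of a strict normal crossings divisor $D$. Let $g:U\to V$ be the induced map.

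Let $\tilde A_k,\tilde B_k\subseteq Y$ be the closures of the preimages of $A_k\setminus B_k$ and $B_k\setminus A_k$. These sets are disjoint. Indeed, $Y$ maps to the blow-up of $I_{A_k}+I_{B_k}$, in which the strict transforms of $A_k$ and $B_k$ are disjoint.

Form $Z\subseteq Y\times Y^\sigma$ from $C_0$ as in Definition~\ref{prepared}. Every point of $Z\cap(U\times D^\sigma)$ lies over $L$. By (\ref{sep}), it therefore lies in the closed set
\[ H=\bigcup_k\tilde A_k\times\tilde B_k^\sigma . \]
We have $H^\sharp=\emptyset$. On $Z\setminus H$, the zero set of $I'$ is contained in that of $I$, so $I^m\subseteq I'$ there for some $m\ge1$. Thus $\Theta\subseteq H$ and $\Theta^\sharp=\emptyset$.

Choose $A$ so that $Y,D_j,V,g$ descend to $A$ and satisfy (P1) and (P2). Given $R_0$, choose a finitely generated $R\subseteq K$ containing $R_0$ and $\sigma(R_0)$, over which $C_0$ descends to a scheme satisfying (P3). After inverting an element, $R$ is smooth over its prime ring. The inclusion and $\sigma$ give two maps $R_0\to R$, hence a frame. The inclusion $R\to K$ is a $\sigma$-point $s$. It is flat, so the formation of $Z$ and $\Theta$ commutes with it. Hence $s$ is good.
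\end{proof}

\subsection{The counting formula}
\begin{proposition}\label{formula}
Fix a prepared family. There are finitely many tuples $(w,J,P,\pi,\xi)$, each consisting of an integer $w$, an index set $J$, a smooth projective $S$-scheme $P$ of relative dimension $2d-|J|$, an $S$-morphism $\pi:P\to D_J\times_SD'_J$, and a class $\xi\in K_0(P)$, with the following property. If $q>\max(m,\iota)$ and $s$ is a good $q$-point, then $C_s^\sharp$ is finite and
\[
(-1)^{d-1}(d-1)!\,\delta\iota\,|C_s^\sharp|=\sum_{(w,J,P,\pi,\xi)}w\int_{P_s}c_d(\xi_s)\cdot\pi_s^*[\Gamma_{D_{J,s}}].
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the schemes $P$.} Let $\Sigma\to\Aa^2=\Spec\Zz[x,x']$ be the blow-up of $\prod_{a=1}^m(x^a,x')$. It is obtained by blowing up $(x,x')$, then $(x,x'/x)$, and so on, $m$ times in all. Thus $\Sigma$ is smooth over $\Zz$. Its exceptional locus is a chain of projective lines $E_1,\ldots,E_m$, and $x,x'$ vanish along $E_a$ to orders $1,a$ respectively.

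Put $Q=Y\times_SY'$. Let $I_j,I'_j\subseteq\Oo_Q$ be the ideals of $D_j\times_SY'$ and $Y\times_SD'_j$. Let $\tilde Q\to Q$ be the blow-up of
\[ \prod_j\prod_{a=1}^m(I_j^a+I'_j). \]
It is an isomorphism over $U\times_SU'$. Locally on $Q$, it is the pullback of a power of $\Sigma_S\to\Aa^2_S$ along the smooth map given by local equations $(x_j,x'_j)$ of the relevant divisors. So $\tilde Q$ is smooth and projective over $S$, and the lines $E_a$ give divisors $E_{j,a}$ lying over $D_j\times_SD'_j$.

For $a\in\{1,\ldots,m\}^J$, put $E_{J,a}=\bigcap_{j\in J}E_{j,a_j}$; for $J=\emptyset$ this is $\tilde Q$. It is smooth of relative dimension $2d-|J|$ and has a projection $\pi_{J,a}$ to $D_J\times_SD'_J$. These are the schemes $P$. Their weights are
\[ w_{J,a}=(-1)^{|J|}\prod_{j\in J}a_j. \]

\emph{Step 2: the class $\xi$.} The schemes $V\times_SV'$ and $\tilde Q$ are regular, so coherent sheaves on them are perfect complexes. Let $\tilde Z$ be the closure of $Z^0$ in $\tilde Q$. The derived pullback $L(g\times g')^*\Oo_C$ has finitely many cohomology sheaves, all supported on $Z^0$. Extend each of them to a coherent sheaf on $\tilde Q$ supported on $\tilde Z$, and take the alternating sum. This gives a class $\xi$ in $K_0$ of $\tilde Q$ with supports in $\tilde Z$. Its restriction to $U\times_SU'$ is $(g\times g')^*[\Oo_C]$, with supports in $Z^0$. On each $E_{J,a}$ we take the restriction of $\xi$.

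\emph{Step 3: no intersections on the boundary.} Fix a good $q$-point $s$ with $q>\max(m,\iota)$. Under $\gamma=(\mathrm{id},F):Y_s\to Q$, the function $x'_j$ pulls back to a unit times $x_j^q$. The ideals we blew up therefore become invertible, and $\gamma$ lifts to $\tilde\gamma:Y_s\to\tilde Q$. We claim that $\tilde\gamma(y)\notin\tilde Z$ for every closed point $y\in D_s$.

We work in the local rings of the total spaces $Q$ and $\tilde Q$. Let $x,x'$ be local equations of $D,D'$ at $\gamma(y)$. If $y\in D_{j,s}$, then $x'_j/x_j^m$ is regular and vanishes at $\tilde\gamma(y)$, because $q>m$. Hence $x'=x^mt$ for some $t$ vanishing at $\tilde\gamma(y)$. Since $s$ is good, $\gamma(y)\notin\Theta$. So there is a regular function $h$ such that $x^m-hx'$ vanishes on $Z$ near $\gamma(y)$. Near $\tilde\gamma(y)$, the function $1-ht$ then vanishes on $Z^0$, and hence on $\tilde Z$. Its value at $\tilde\gamma(y)$ is $1$, which proves the claim.

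From now on we work in the fiber over $s$ and omit the subscript. We have shown that $\tilde\gamma^{-1}(\tilde Z)$ is contained in $U$.

\emph{Step 4: intersections in the interior.} Let $v\in C^\sharp$, and let $(\Oo,\mathfrak m)$ be the local ring of $C$ at $(v,F(v))$. Choose local parameters $t_1,\ldots,t_d$ of $V$ at $v$, with conjugates $t'_j$ at $F(v)$. Locally $\Gamma_V$ is defined by the $t'_j-t_j^q$. By (P3), the ideal $\mathfrak a=(t'_1,\ldots,t'_d)\Oo$ has colength $\iota$. So $\mathfrak m^\iota\subseteq\mathfrak a$, and $t_j^q\in\mathfrak{ma}$. By Nakayama's lemma, the $t'_j-t_j^q$ also generate $\mathfrak a$. They form a regular sequence, since $\Oo$ is regular of dimension $d$.

It follows that $C^\sharp$ is finite, and that $[\Oo_C]$ pulls back along $(\mathrm{id},F):V\to V\times V'$ to $\iota\sum_{v\in C^\sharp}[\Oo_v]$, with supports in $C^\sharp$. By Step 3 and excision,
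\[ \tilde\gamma^*\xi=\iota\sum_{v\in C^\sharp}g^*[\Oo_v]\quad\text{in }K_0(Y). \]
Here $g^*[\Oo_v]$ has proper support in $U$ and is extended by zero.

As $v$ varies in $V$, the classes $g^*[\Oo_v]$ are the fibers of a single class on $Y\times V$. This is the class of the structure sheaf of the graph of $g$, which is closed because $g$ is proper. So the degree of $c_d$ of the displayed sum does not change if we move each $v$ to a general point of its component of $V$. The sum then consists of $\delta\iota|C^\sharp|$ structure sheaves of points. Each has total Chern class $1+(-1)^{d-1}(d-1)!\,[\mathrm{pt}]$ \cite[Example 15.3.1]{Ful}. Writing $\tilde\Gamma=\tilde\gamma(Y)$, we obtain
\begin{equation}\label{local}
\int_{\tilde Q}c_d(\xi)\cdot[\tilde\Gamma]=(-1)^{d-1}(d-1)!\,\delta\iota\,|C^\sharp| .
\end{equation}

\emph{Step 5: the class of $\tilde\Gamma$.} We claim that each $\pi_{J,a}^{-1}(\Gamma_{D_J})$ has the expected dimension $d$, and that
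\begin{equation}\label{cycle}
[\tilde\Gamma]=\sum_{J,a}w_{J,a}\,\pi_{J,a}^*[\Gamma_{D_J}]
\end{equation}
as cycles on $\tilde Q$. All these cycles lie over $\Gamma_Y$, so we may work over a neighborhood of a point $\gamma(y)$.

Choose \'etale coordinates $x_1,\ldots,x_d$ at $y$. After renumbering, we may assume that the divisors through $y$ are $D_j=\{x_j=0\}$ for $j\le k$. Let $x'_j$ be the conjugate coordinates and put $f_j=x'_j-x_j^q$. Then $\Gamma_{D_J}$ is locally defined in $D_J\times D'_J$ by the $f_j$ with $j\notin J$. Since $q>m$, on $\tilde Q$ we have
\[ \dv(f_j)=G_j+\sum_{a=1}^maE_{j,a}\qquad(j\le k), \]
where $G_j$ is the strict transform. For $j>k$ put $G_j=\dv(f_j)$.

Locally $\tilde Q$ is \'etale over $\Sigma^k\times(\Aa^2)^{d-k}$, and each divisor with index $j$ comes from a curve in the $j$th factor. So divisors with distinct indices meet properly, and $G_1,\ldots,G_d$ meet transversally in $\tilde\Gamma$. Therefore
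\[
[\tilde\Gamma]=\prod_{j\le k}\Bigl(\dv(f_j)-\sum_aaE_{j,a}\Bigr)\cdot\prod_{j>k}\dv(f_j).
\]
Expanding the product gives (\ref{cycle}). The proposition follows from (\ref{local}), (\ref{cycle}) and the projection formula.
\end{proof}

\begin{example}\label{ex}
Over $\Zz[1/2]$, take $V=\mathbb G_m$, $Y=\Pp^1$, $C=\{x'=x^2\}$ and $m=2$. The closure of $C$ has intersection number $q+2$ with $\Gamma_Y$. Its strict transform meets the second exceptional line over each of $0$ and $\infty$. The formula gives $|C^\sharp|=(q+2)-2-2=q-2$. After only one blow-up at each boundary point, the two strict transforms would still meet on the boundary.
\end{example}

\section{Intersection numbers mod $\ell^\nu$}\label{sec:coh}
Fix a prime $\ell$ and an integer $\nu\ge1$. If $X$ is smooth and projective over an algebraically closed field, put
\[ T^i(X)=H^i_{et}(X,\Zz_\ell)/\text{torsion}. \]
This is a free $\Zz_\ell$-module of finite rank, also in characteristic $\ell$.

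\begin{definition}
A smooth projective morphism $f:Y\to S_0$ is \emph{$\ell^\nu$-trivial} if $\ell$ is either invertible or zero on $S_0$, all the sheaves $R^if_*\Zz/\ell^j$ are locally constant, and the sheaves $R^if_*\Zz/\ell^\nu$ are constant.
\end{definition}

\begin{remark}\label{triv}
This property is stable under base change. If $S_0=\Spec A$ for a finitely generated domain $A$, it holds after base change to some finitely generated domain $A_1\supseteq A$ algebraic over $A$. To see this, invert $\ell$ if it is nonzero. The sheaves $R^if_*\Zz/\ell$ are constructible, so we can invert a further element to make them locally constant. By the long exact sequences, all the $R^if_*\Zz/\ell^j$ are then locally constant. Finally, pass to a finite \'etale cover and take an irreducible component.
\end{remark}

\begin{proposition}\label{constant}
Fix a frame. Let $Y\to S_0$ be $\ell^\nu$-trivial of relative dimension $e$, and let $\beta\ge1$ bound the Betti numbers of its fibers. Let $P\to S$ be smooth and projective of relative dimension $e+d$. Let $\pi=(\pi_1,\pi_2):P\to Y\times_SY'$ be an $S$-morphism, and let $\xi\in K_0(P)$. Then
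\[ N(s)=\int_{P_s}c_d(\xi_s)\cdot\pi_s^*[\Gamma_{Y_s}] \]
has the same residue mod $\ell^\nu$ for all $q\ge\ell^{\beta\nu}$ and all $q$-points $s$.
\end{proposition}

The proof occupies the rest of this section. The modules $T^i$ of the geometric fibers of $Y\to S_0$ form a local system. It is trivial mod $\ell^\nu$, because $T^i/\ell^\nu$ is a subquotient of $H^i_{et}(-,\Zz/\ell^\nu)$. So we may identify all the modules $T^i(Y_s)/\ell^\nu$ and $T^i(Y'_s)/\ell^\nu$ with a single free $\Zz/\ell^\nu$-module $\bar T^i$, namely the module of global sections over $S_0$.

\begin{lemma}\label{identity}
At a $q$-point $s$, the map $F^*:T^i(Y'_s)\to T^i(Y_s)$ induces the identity on $\bar T^i$.
\end{lemma}

\begin{proof}
The scheme $Y'_s$ is the base change of $Y_s$ along the $q$th power map of $K_q$. The projection $\rho:Y'_s\to Y_s$ induces the canonical isomorphism between the stalks at $\epsilon(s)$ and $\epsilon'(s)$. This isomorphism respects global sections, so it is the identity on $\bar T^i$. The composite $\rho\circ F$ is a power of the absolute Frobenius of $Y_s$, which acts trivially on \'etale cohomology with constant coefficients.
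\end{proof}

For a geometric point $s$ of $S$, define a map from the $i$th cohomology of $Y_s$ to that of $Y'_s$ by
\[ u_s(x)=\pi_{2*}\bigl(c_d(\xi_s)\cup\pi_1^*x\bigr). \]
We use $\ell$-adic cohomology if $\ell$ is invertible on $S$, and crystalline cohomology if $\ell$ is zero on $S$. In both cases we divide by torsion. We will prove two statements:
\begin{itemize}
\item[(a)] $u_s$ maps $T^i(Y_s)$ to $T^i(Y'_s)$. The induced endomorphism $\bar u^i$ of $\bar T^i$ is the same for all $q$ and all $s\in S(\Ff_q^{alg})$.
\item[(b)] If $s$ is a $q$-point and $q\ge\ell^{\beta\nu}$, then
\[ N(s)\equiv\sum_i(-1)^i\Tr\bigl(F^*u_s\mid T^i(Y_s)\bigr)\pmod{\ell^\nu}. \]
\end{itemize}
With Lemma~\ref{identity}, they give $N(s)\equiv\sum_i(-1)^i\Tr(\bar u^i)$, and the proposition follows.

\subsection{Good characteristic}
Suppose $\ell$ is invertible on $S$. By smooth and proper base change and relative Poincar\'e duality, the $u_s$ are the stalks of a morphism of $\ell$-adic local systems on $S$. The Tate twists coming from $c_d$ and $\pi_{2*}$ cancel. Since $S$ is connected, (a) follows. Statement (b) holds as an equality, by the Lefschetz formula for the intersection of $\pi_{s*}c_d(\xi_s)$ with the graph of $F$.

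\subsection{Bad characteristic}
Suppose that $\ell=p$ is zero on $S$. For $X$ smooth and projective over an algebraically closed field $k$ of characteristic $p$, put $M^i(X)=H^i_{crys}(X/W(k))/\text{torsion}$. Let $\varphi$ be its semilinear Frobenius.

\begin{fact}\label{crys}\hfill
\begin{enumerate}
\item The groups $M^i(X)[1/p]$ form a Weil cohomology theory. Chern classes and Gysin maps are defined on the lattices $M^i(X)$, and degree-preserving correspondences commute with $\varphi$ \cite{Ber,GM}. For $k=\Ff_p^{alg}$, the rank of $M^i(X)$ is the $i$th Betti number \cite{KM}.
\item The natural map identifies $T^i(X)$ with the fixed points of $\varphi$ on $M^i(X)$ \cite[II.5]{Ill}. Consequently
\[
M^i(X)=\bigl(T^i(X)\otimes_{\Zz_p}W(k)\bigr)\oplus M^i_+(X),
\]
where $M^i_+(X)$ is the submodule on which $\varphi$ is topologically nilpotent.
\end{enumerate}
\end{fact}

The maps $u_s$ and $F^*$ commute with $\varphi$. They therefore preserve both $T^i$ and $M^i_+$.

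\begin{proof}[Proof of (b)]
The Lefschetz formula gives $N(s)=\sum_i(-1)^i\Tr(F^*u_s\mid M^i(Y_s))$. The map $\varphi$ is nilpotent on $M^i_+(Y_s)/p$, which has dimension at most $\beta$. Hence $\varphi^\beta M^i_+(Y_s)\subseteq pM^i_+(Y_s)$.

Write $q=p^a$, so that $a\ge\beta\nu$. The map $F^*$ is the linearization of $\varphi^a$, so it sends $M^i_+(Y'_s)$ into $p^\nu M^i_+(Y_s)$. Thus $M^i_+$ contributes nothing to the trace mod $p^\nu$.
\end{proof}

\begin{proof}[Proof of (a)]
Let $k=\Ff_p^{alg}$ and $s\in S(k)$. Since $S$ is smooth, its completed strict henselization at $s$ is a ring $B=k[[t_1,\ldots,t_h]]$. Let $\Omega=(\Frac B)^{alg}$, and let $\eta\in S(\Omega)$ be the resulting point. It lies over the generic point of $S$. The construction of $u$ commutes with extensions of algebraically closed fields, so all geometric generic points of $S$ give the same endomorphism of $\bar T^i$. It therefore suffices to compare $u_s$ with $u_\eta$.

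Put $\mathcal B=W(k)[[t_1,\ldots,t_h]]$. Map it to $W(k)$ by $t_j\mapsto0$, and to $W(\Omega)$ by sending $t_j$ to its Teichm\"uller representative. The second map is injective, because it is injective mod $p$. Let $\Lambda$ be the localization of $\mathcal B$ at $(t_1,\ldots,t_h)$. It has residue field $W(k)[1/p]$ and embeds in $W(\Omega)[1/p]$.

Let $X$ be smooth and projective over $B$. Then $R\Gamma_{crys}(X/\mathcal B)$ is a perfect complex, and its derived base changes along our two maps compute the crystalline cohomology of $X_s$ and $X_\eta$ \cite[\S7]{BO}. The finitely generated modules
\[ H^i_\Lambda(X)=H^i_{crys}(X/\mathcal B)\otimes_{\mathcal B}\Lambda \]
carry the Gauss--Manin connection, so their Fitting ideals are stable under the $\partial/\partial t_j$. As $\Lambda$ has residue characteristic zero, its only such ideals are $0$ and $\Lambda$. Hence the $H^i_\Lambda(X)$ are free. They therefore specialize to $M^i(X_s)[1/p]$ and $M^i(X_\eta)[1/p]$, and they inject into the latter.

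Since $B$ is strictly henselian, each component of $X$ has geometrically connected fibers. Its top cohomology has rank one and is generated by a power of the hyperplane class, as one sees on the closed fiber. Sending that power to the degree defines a trace map, which specializes to the usual trace on both fibers. By Nakayama's lemma, the resulting Poincar\'e pairing on $H^*_\Lambda(X)$ is perfect.

Apply this to $Y_B$, $Y'_B$ and $P_B$, and define $\pi_{2*}$ as the transpose of $\pi_2^*$. Using the crystalline Chern class of $\xi$ on $P_B$ \cite{BI}, we get a map
\[ u_\Lambda:H^i_\Lambda(Y_B)\to H^i_\Lambda(Y'_B) \]
that specializes to $u_s$ and to $u_\eta$.

Now let $X$ be $Y_B$ or $Y'_B$, and put $H^i_{et}(X,\Zz_p)=\varprojlim_jH^i_{et}(X,\Zz/p^j)$. The inclusion of the constants in the crystalline structure sheaf gives a map $H^i_{et}(X,\Zz_p)\to H^i_\Lambda(X)$, compatible with restriction to the two fibers. By proper base change and the local constancy in the definition of $p^\nu$-triviality, $H^i_{et}(X,\Zz_p)$ restricts isomorphically to both $H^i_{et}(X_s,\Zz_p)$ and $H^i_{et}(X_\eta,\Zz_p)$. These isomorphisms respect the identifications with $\bar T^i$.

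Given $x\in H^i_{et}(Y_B,\Zz_p)$, choose $x'\in H^i_{et}(Y'_B,\Zz_p)$ with $x'_\eta=u_\eta(x_\eta)$ in $T^i(Y'_\eta)$. Then $u_\Lambda(x)=x'$ in $H^i_\Lambda(Y'_B)$, because this module injects into the cohomology of the generic fiber. Specializing, we get $u_s(x_s)=x'_s$. So $u_s$ and $u_\eta$ induce the same endomorphism of $\bar T^i$.
\end{proof}

This completes the proof of Proposition~\ref{constant}.

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The implicit definition}
\begin{definition}
A \emph{certificate} for a prime power $\ell^k$ consists of:
\begin{enumerate}
\item a prepared family in which every $D_J\to S_0$ is $\ell^\nu$-trivial, where $\nu=k+v_\ell\bigl((d-1)!\,\delta\iota\bigr)$;
\item a bound $\beta\geq1$ on the Betti numbers of the fibers of all the $D_J$;
\item a good $q_1$-point $s_1$, for some prime power $q_1>\max(m,\iota,\ell^{\beta\nu})$.
\end{enumerate}
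The \emph{value} of the certificate is $|C_{s_1}^\sharp|$ mod $\ell^k$.
\end{definition}

\begin{lemma}\label{sound}
Given a certificate for $\ell^k$ with value $r$, we have $|C_s^\sharp|\equiv r\pmod{\ell^k}$ for every $q\geq q_1$ and every good $q$-point $s$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{constant} to each term of Proposition~\ref{formula}. This shows that $\ell^\nu$ divides $(d-1)!\,\delta\iota\,(|C_s^\sharp|-|C_{s_1}^\sharp|)$.
\end{proof}

Expand $\Ll_\sigma$ by a predicate $P_{\phi,n,r}(y)$ for each triple $(\phi,n,r)$ as in Theorem~\ref{main}. In $K_q$, interpret $P_{\phi,n,r}(b)$ as ``$\phi(K_q;b)$ is finite of size $r$ mod $n$.'' In any structure for this language, call $\phi(K;b)$ \emph{small} if $P_{\phi,1,0}(b)$ holds. Below, ``definable'' always refers to $\Ll_\sigma$.

Let $T^+$ consist of ACFA and the following axiom schemes.
\begin{enumerate}
\item Let $X=\phi(K;b)$. If $X$ is not small, no $P_{\phi,n,r}(b)$ holds. If $X$ is small, exactly one holds for each $n$, and these residues are compatible. They define an element $\chi(X)\in\hat{\Zz}$.
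\item If all fibers of a definable map $X\to X_1$ have exactly $j\ge1$ elements, then $X$ is small if and only if $X_1$ is. In that case $\chi(X)=j\chi(X_1)$. (In particular, the choice of formula in Axiom 1 is immaterial.)
\item The empty set and the singletons are small, with values $0$ and $1$. A disjoint union of two sets is small if and only if both are small, and then $\chi$ is additive.
\item Over a frame, let $V\to S_0$ be smooth and affine of relative dimension $d$. Let $C\subseteq V\times_SV'$ be locally closed and smooth over $S$, of relative dimension greater than $d$. If $s$ is a $\sigma$-point and $C_s^\sharp\ne\emptyset$, then $C_s^\sharp$ is not small.
\item Given a certificate for $\ell^k$ with value $r$, the set $C_s^\sharp$ is small and $\chi(C_s^\sharp)\equiv r\pmod{\ell^k}$ for every good $\sigma$-point $s$.
\end{enumerate}
In Axioms 4 and 5 there is one sentence for each choice of the geometric data.

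\begin{lemma}\label{true}
Each axiom of $T^+$ holds in all but finitely many $K_q$.
\end{lemma}

\begin{proof}
Axioms 1--3 hold in every $K_q$. So does Axiom 4: the intersection $C_s\cap\Gamma_{V_s}$ is locally defined in $C_s$ by $d$ equations, so it has no isolated points. For Axiom 5 use Lemma~\ref{sound}, and for ACFA use Fact~\ref{frob}.
\end{proof}

\subsection{Uniqueness}
\begin{proposition}\label{unique}
A model $K$ of ACFA has at most one expansion to a model of $T^+$.
\end{proposition}

\begin{proof}
Fix two expansions. Call a definable set \emph{determined} if it is small in neither, or small in both with the same value of $\chi$. Determined sets are closed under definable bijections and disjoint unions.

We first show that $C^\sharp$ is determined for every constructible $C\subseteq\Aa^N\times\Aa^N$, by induction on $\dim C$. We may assume that $C$ is irreducible and locally closed. If it is a point, Axiom 3 applies. Otherwise let $X_1$ and $X_2^\sigma$ be the closures of its two projections. There are three cases.

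\emph{Case 1: $X_1\ne X_2$.} Then $C\cap(X_2\times X_1^\sigma)$ is a proper closed subset of $C$ containing every point of $C$ of the form $(x,\sigma(x))$. Apply the inductive hypothesis to it.

\emph{Case 2: $X_1=X_2$ and $\dim C>\dim X_1$.} Choose a smooth affine dense open $V\subseteq X_1$ and a smooth dense open $C_0\subseteq C\cap(V\times V^\sigma)$. By ACFA, $C_0^\sharp$ is nonempty. Spread $V$ and $C_0$ out over a frame, as at the end of the proof of Proposition~\ref{prep}. By Axiom 4, $C_0^\sharp$ is small in neither expansion. By Axiom 3, the same is true of $C^\sharp$.

\emph{Case 3: $X_1=X_2$ and $\dim C=\dim X_1$.} Proposition~\ref{prep} provides a dense open $C_0\subseteq C$ and data over a ring $A\subseteq K$. Fix $\ell^k$, and let $\nu$ be as in the definition of a certificate. By Remark~\ref{triv}, the $D_J$ become $\ell^\nu$-trivial over a finitely generated domain $R_0\supseteq A$ that is algebraic over $A$. Embed $R_0$ in $K$ over $A$. We obtain a prepared family over $R_0$ and a good $\sigma$-point $s$ with $C_s=C_0$.

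The sentence ``there is a good $\sigma$-point'' holds in $K$. By Fact~\ref{frob}, it holds in infinitely many $K_q$. So the family is part of a certificate, and Axiom 5 determines $\chi(C_0^\sharp)$ mod $\ell^k$. Since $\ell^k$ was arbitrary, $C_0^\sharp$ is determined. By induction so is $(C\setminus C_0)^\sharp$, and hence so is $C^\sharp$.

This completes the induction. A map of the form $x\mapsto(x,\sigma(x),\ldots,\sigma^h(x))$ identifies any quantifier-free definable set with some $C^\sharp$. So all quantifier-free definable sets are determined.

Now let $X$ be any definable set. By Fact~\ref{qe}, it is the image of a quantifier-free definable set $\hat X$ under a coordinate projection with fibers of size at most some $N$. For $1\le j\le N$, let $X^{[j]}\subseteq X$ be the set over which the fiber has size $j$. By Axioms 2 and 3, $X$ is small if and only if $\hat X$ is. So the two expansions agree on whether $X$ is small.

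Suppose it is. The $i$-fold fiber power $\hat X^{(i)}$ of $\hat X$ over $X$ is quantifier-free definable, and in each expansion
\[ \chi(\hat X^{(i)})=\sum_{j=1}^Nj^i\chi(X^{[j]})\qquad(1\le i\le N). \]
The left sides agree in the two expansions. The matrix $(j^i)$ has nonzero determinant, and $\hat{\Zz}$ is torsion-free. So each $X^{[j]}$ is determined, and therefore so is $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.1]
By Proposition~\ref{unique} and Beth's theorem \cite[Theorem 6.6.4]{Hod}, there is an $\Ll_\sigma$-formula $\psi_0$ with
\begin{equation}\label{beth}
T^+\vdash\forall y\,\bigl(P_{\phi,n,r}(y)\leftrightarrow\psi_0(y)\bigr).
\end{equation}
A proof uses finitely many axioms. By Lemma~\ref{true}, $\psi_0$ has the required property for all $q$ greater than some $q_0$.

For a fixed $q\le q_0$, the map $\sigma$ is a polynomial. Quantifier elimination for algebraically closed fields then bounds the size of the finite sets $\phi(K_q;b)$, independently of $b$. Listing the permitted sizes gives a formula that works in $K_q$. Combine these finitely many formulas with $\psi_0$, distinguishing the cases by the size of $\Fix(\sigma)$.
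\end{proof}

\section{Computability}\label{sec:comp}
We now show that enough of the axioms of $T^+$ can be enumerated. Rings and schemes are given by finite presentations. We use the standard algorithms for elimination, ideal quotients and primality in polynomial rings over $\Zz$ \cite{GTZ}, and the following theorem of Madore and Orgogozo.

\begin{fact}[{\cite[Th\'eor\`eme 0.9]{MO}, with \cite[\S7.2]{PTvL}}]\label{mo}
Let $X$ be a smooth projective geometrically integral variety over a finitely generated field $k$, and let $\ell$ be a prime different from its characteristic. From these data and $i,\nu$, one can compute the finite group $H^i_{et}(X_{k^{sep}},\Zz/\ell^\nu)$ and a finite Galois extension of $k$ through which the Galois action on it factors.
\end{fact}

\begin{lemma}\label{efftriv}
In Remark~\ref{triv}, a suitable $A_1$ can be computed from $A$, $f:Y\to\Spec A$ and $\ell^\nu$. So can a bound on the Betti numbers of the fibers.
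\end{lemma}

\begin{proof}
After a finite extension of $\Frac A$, the components of the generic fiber are geometrically integral. Fact~\ref{mo}, for any prime that is nonzero in $A$, then bounds the Betti numbers.

Suppose $\ell\ne0$ in $A$. Fact~\ref{mo} gives a finite extension of $\Frac A$ that trivializes the Galois action on the cohomology mod $\ell^\nu$. Choose $A_1\supseteq A[1/\ell]$ with this fraction field, smooth over its prime ring. The sheaves in question are locally constant by smooth and proper base change. Those mod $\ell^\nu$ are constant because $A_1$ is normal.

Now suppose $\ell=p$ is zero in $A$. Fix the standard affine cover of $Y\subseteq\Pp^N_A$. After inverting a computable element of $A$, all the $H^i(Y,\Oo_Y)$ are free, with explicit bases of \v Cech cocycles. (Compute a resolution of $\Oo_Y$ by sums of line bundles on $\Pp^N$ over $\Frac A$, compute the cohomology from it, and clear denominators.) Let $\Phi_i$ be the matrix of the absolute Frobenius $\varphi$ in these bases.

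The map $v\mapsto\Phi_iv^{(p)}-v$ is an \'etale surjection of vector groups. By the Artin--Schreier sequence, its kernel represents $R^if_*\Zz/p$. Invert another element so that the number of geometric points in the fibers of each kernel is constant. Then every $R^if_*\Zz/p$ is locally constant, and hence so is every $R^if_*\Zz/p^j$.

Let $k=(\Frac A)^{alg}$, a computable field. Let $\mathcal C_j$ be the shifted cone of $\varphi-1$ on the \v Cech complex of the Witt vector sheaf $W_j\Oo_{Y_k}$. This is a computable complex of abelian groups. By the Artin--Schreier--Witt sequence, its cohomology is $H^*_{et}(Y_k,\Zz/p^j)$. Solving the equations $\Phi_iv^{(p)}=v$, we can list exactly one cocycle for each cohomology class of $\mathcal C_1$. By exhaustive search, we can then write any cocycle of $\mathcal C_1$ as a listed cocycle plus an explicit coboundary.

We claim that for each $j$ we can compute a finite list of cocycles representing all classes of $\mathcal C_j$. Verschiebung and restriction give an exact sequence
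\[ 0\to\mathcal C_1\to\mathcal C_{j+1}\to\mathcal C_j\to0 . \]
Lift each listed cocycle of $\mathcal C_j$ to a cochain of $\mathcal C_{j+1}$. Its coboundary is a cocycle of $\mathcal C_1$. If the class of that cocycle is zero, correct the lift to a cocycle; otherwise discard it. The sums of the corrected lifts with the listed cocycles of $\mathcal C_1$ represent all classes of $\mathcal C_{j+1}$. This proves the claim.

Let $A_1\subseteq k$ be generated over $A$ by the coefficients in the list for $\mathcal C_\nu$. Over $A_1$, every element of the generic stalk of $R^if_*\Zz/p^\nu$ comes from a global section. A locally constant sheaf with this property is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.2]
Call a certificate \emph{explicit} if its data (P1) and (P2) are given over a domain $A$, and its ring $R_0$ and bound $\beta$ are obtained by applying Lemma~\ref{efftriv} successively to the $D_J$. The explicit certificates can be enumerated together with their values, for the following reasons.
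\begin{itemize}
\item Being a domain is decidable. Smoothness of a given relative dimension has a finite witness, by the Jacobian criterion.
\item A proper map $g$ can be presented by its graph, a closed subscheme of $Y\times_{S_0}V$, together with an inverse to the projection of the graph onto $U$.
\item The conditions on geometric fibers in (P2) and (P3) are first-order statements about algebraically closed fields. They are therefore decidable.
\item The ideals of $Z$ and $\Theta$ are computed by saturation and ideal quotients.
\item Whether a given point $s_1$ over $\Ff_{q_1}^{alg}$ is a good $q_1$-point is decidable, and $|C_{s_1}^\sharp|$ can then be computed.
\end{itemize}
The data in Axiom 4 can be enumerated in the same way.

Restrict Axiom 5 to explicit certificates. The resulting theory is computably enumerable. Proposition~\ref{unique} still holds for it, since in Case 3 we can take $R_0$ from Lemma~\ref{efftriv}. So a search through all proofs finds a formula $\psi_0$ satisfying (\ref{beth}).

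For each axiom used in the proof, we can compute a bound beyond which it holds in $K_q$. For the axioms of ACFA this is Remark~\ref{threshold}, for Axiom 5 the bound is $q_1$, and Axioms 1--4 always hold. This computes $q_0$. The cases $q\le q_0$ use only quantifier elimination for algebraically closed fields, which is effective.
\end{proof}

\section{Further results}

\subsection{Decidability}
\begin{proof}[Proof of Theorem~\ref{deci}]
Given an $\Ll^\mu_\sigma$-sentence, remove its parity quantifiers one at a time by Theorem~\ref{main}, starting from the innermost. This computes an $\Ll_\sigma$-sentence that is equivalent to it in every $K_q$. Now apply Fact~\ref{frob}.2.

For finite fields, relativize all quantifiers to $\Fix(\sigma)=\Ff_q$. For periodic fields, relativize the $j$th sort to $\Fix(\sigma^j)$.
\end{proof}

The same argument applies to any class of structures that is uniformly definable in the $K_q$. For example, in characteristic $2$ the equation $\sigma^2(x)^2=x$ defines the finite difference fields $(\Ff_{2^{2a+1}},x\mapsto x^{2^a})$, in which the Suzuki groups are uniformly definable. So the theory of the Suzuki groups with parity quantifiers is decidable.

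\subsection{The Euler characteristic on ACFA}
\begin{proof}[Proof of Theorem~\ref{acfa}]
Let $K\models\mathrm{ACFA}$, and interpret $P_{\phi,n,r}$ in $K$ by $\psi_{\phi,n,r}$. By Fact~\ref{frob}, every first-order property of counting that holds in almost all $K_q$ also holds in $K$. So $K$ becomes a model of $T^+$, and $\chi$ is a strong Euler characteristic on the small sets. Part 1 holds by construction, and part 2 follows from \L o\'s's theorem.

The small sets are exactly the sets of finite rank. This is well known \cite{Hru}, and it also follows from the decomposition in Proposition~\ref{unique}. Both properties are preserved and reflected by finite unions and finite-to-one surjections. In Case 2, a generic point of $C^\sharp$ generates a difference field of infinite transcendence degree. In Case 3, $x$ and $\sigma(x)$ are interalgebraic over $K$ for every point $x$ of $C_0^\sharp$.

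For part 3, consider the maps
\[
\sigma(x)-x:K\to K,\qquad\sigma(x)^2-x:K\to K,\qquad\sigma(x)+x^{-1}:K^\times\to K .
\]
In $K_q$, their fibers over $t$ are the zero sets of the separable polynomials
\[ x^q-x-t,\qquad x^{2q}-x-t,\qquad x^{q+1}-tx+1 . \]
Put $r=\chi_n(\Fix(\sigma))$. By transfer, $\chi_n$ takes the values $r$, $2r$ and $r+1$ on all fibers of the three maps in $K$.

Suppose $\chi_n$ has a strong extension, and let $c$ be its value on $K$. Then $c=rc$, $c=2rc$ and $c-1=(r+1)c$. The first two equations give $c=0$. The third then gives $1=0$ in $\Zz/n\Zz$, so $n=1$.
\end{proof}

\subsection{Equations without parameters}
For systems of polynomial equations, the following statement is classical; see \cite{Ser}.

\begin{corollary}
Let $\phi(x)$ be an $\Ll_\sigma$-formula without parameters, and let $n\ge1$. Let $N_q$ be the size of $\phi(K_q)$ mod $n$, or $\infty$ if this set is infinite.
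\begin{enumerate}
\item There is a finite Galois extension $L/\Qq$ such that, for all large primes $p$, the value $N_p$ depends only on the Frobenius class of $p$ in $\operatorname{Gal}(L/\Qq)$.
\item For every prime $p$, the sequence $(N_{p^a})_{a\ge1}$ is eventually periodic.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix the characteristic. By Fact~\ref{qe} and compactness, each of the finitely many sentences $\psi_{\phi,n,r}$ is equivalent modulo ACFA to a condition on the conjugacy class of $\sigma$ in the Galois group of one finite extension of the prime field. By Fact~\ref{frob}, the equivalences in characteristic zero hold in $K_p$ for large $p$. Those in characteristic $p$ hold in $K_{p^a}$ for large $a$.
\end{proof}

\section{Directions for future research}
Our algorithm uses unbounded searches, so it gives no bound on the size of $\psi_{\phi,n,r}$. Toma\v si\'c \cite{Tom} showed that quantifier reduction for ACFA is primitive recursive. It would be interesting to know whether the elimination of parity quantifiers is too.

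We have not addressed Johnson's conjecture \cite[\S8]{Joh} that the $\Ll^\mu_{rings}$-theory of the rings $\Zz/N\Zz$ is decidable. Theorem~\ref{deci} makes the finite field input to his proposed approach unconditional.

\end{document}
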